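\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\rL}{\mathrm L}
\newcommand{\eul}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\di}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{iiv}{\begin{enumerate}[(i)]}{\end{enumerate}}

\title[Positive Hankel matrices on $\ell^p$]{Positive Hankel matrices and the failure of Nehari's theorem on $\ell^p$}
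\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Nehari's theorem fails on $\ell^p$ for every $p\in(1,\infty)$, $p\ne2$, and we determine the size of the failure for finite matrices up to an iterated logarithm. We also characterise the bounded Hankel matrices with non-negative entries on $\ell^p$ by their response to constant inputs. An application decides the Weiss conjecture for positive scalar controls of the left shift semigroup on $\rL^p$.
\end{abstract}

\maketitle

\section{Introduction}

Hankel operators connect function theory with approximation theory and linear systems. Accounts of these connections are given in the books of Peller \cite{Pel}, Partington \cite{Par}, and B\"ottcher and Silbermann \cite{BS}. For a sequence $b=(b_n)_{n\ge0}$ we write $H(b)$ for the matrix $(b_{j+k})_{j,k\ge0}$.

The first question about $H(b)$ is whether it is bounded on $\ell^p=\ell^p(\NN_0)$. There is an evident sufficient condition. Let $M_p$ be the space of two-sided sequences $m$ for which convolution with $m$ is bounded on $\ell^p(\ZZ)$, with the operator norm. Call $m$ an \emph{extension} of $b$ if $m_n=b_n$ for all $n\ge0$. In that case $H(b)$ is, up to a reflection, a corner of the convolution operator, and so $\|H(b)\|_p\le\|m\|_{M_p}$.

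For $p=2$ there are two classical results. The first is due to Nehari \cite{Neh}. The second is due to Fefferman; see Sledd and Stegenga \cite{SS} and Bonsall \cite{Bon}.

\begin{theorem}\label{classical}
{\rm(a)} If $H(b)$ is bounded on $\ell^2$, then $b$ has an extension $m\in M_2$ with $\|m\|_{M_2}=\|H(b)\|_2$.

{\rm(b)} If $b\ge0$, then $H(b)$ is bounded on $\ell^2$ if and only if
\[
\sup_{N\ge1}\ \sum_{j\ge1}\Bigl(\sum_{jN\le n<(j+1)N}b_n\Bigr)^2<\infty .
\]
\end{theorem}

Does every bounded Hankel matrix on $\ell^p$ have an extension in $M_p$? This is recorded as an open problem by B\"ottcher and Silbermann \cite[2.12]{BS}, as part of the search for a boundedness criterion on $\ell^p$. For $p=1$ the answer is trivially affirmative. For $1<p<\infty$, Arnold, Le Merdy and Zadeh \cite{ALZ} describe the Hankel operators on $\rL^p(0,\infty)$ as the dual of a half-line version of the Fig\`a-Talamanca--Herz algebra. We know of no earlier answer to the question for any $p\in(1,\infty)\setminus\{2\}$.

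Our first result gives a negative answer. Let $N_p(n)$ be the least constant such that every $b$ supported in $[0,n)$ has an extension $m$ with $\|m\|_{M_p}\le N_p(n)\|H(b)\|_p$. Thus $N_2(n)=1$.

\begin{theorem}\label{nehari}
Let $1<p<\infty$, $p\ne2$.

{\rm(a)} Let $b_n=1/(l+1)$ if $n=2^l$ with $l\in\NN_0$, and $b_n=0$ otherwise. Then $H(b)$ is compact on $\ell^p$, but $b$ has no extension in $M_p$.

{\rm(b)} There is $c_p>0$ such that
\[
c_p\,\frac{\log n}{\log\log n}\le N_p(n)\le 2+\tfrac12\log_2n\qquad(n\ge16).
\]
\end{theorem}

To prove this one needs a way of bounding $H(b)$ that does not use an extension, and we take it from the theory of positive semigroups. B\'atkai, Jacob, Voigt and Wintermayr \cite[proof of Proposition 4.2]{BJVW} bound a positive input map on an AM-space by majorising the input by a constant, so that only the response to constant inputs has to be estimated. For later work on admissibility of positive systems see Arora, Gl\"uck, Paunonen and Schwenninger \cite{AGPS} and El Gantouh, Zheng and Zhu \cite{EZZ}.

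Now $H(b)$ is the input map of the left shift with control vector $b$, and it is positive if $b\ge0$. In $\ell^p$, majorising by a constant destroys the norm. We majorise instead, on each dyadic scale, by an average of translates of a suitably chosen input. The outcome is that constant inputs still decide boundedness, so the second half of Theorem~\ref{classical} does extend to $\ell^p$.

\begin{theorem}\label{criterion}
Let $1<p<\infty$, $q:=\min\{p,p'\}$ and $b\ge0$. Put
\[
W_t(b):=\sum_{j\ge1}\Bigl(\sum_{j2^t\le n<(j+1)2^t}b_n\Bigr)^q\qquad(t\in\NN_0).
\]
Then the following conditions are equivalent:
\begin{iiv}
\item $H(b)$ is bounded on $\ell^p$,
\item $\sup_{N\ge1}N^{-1/q}\|H(b)\one_{[0,N)}\|_q<\infty$,
\item $\sup_tW_t(b)<\infty$.
\end{iiv}
In this case $\|H(b)\|_p$ and $b_0+\sup_tW_t(b)^{1/q}$ are comparable, with constants depending only on $p$, and $H(b)$ is compact if and only if $W_t(b)\to0$.
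\end{theorem}

Section~\ref{sec-pos} fixes the notation and treats constant inputs. The majorisation argument is the subject of Section~\ref{sec-tool}, and both theorems are proved in Section~\ref{sec-main}. Section~\ref{sec-ex} applies them to the shift semigroup on the half-line.

\section{Hankel Matrices and Positivity}\label{sec-pos}

Throughout, $1<p<\infty$, $p'$ is the conjugate exponent, and $q=\min\{p,p'\}\in(1,2]$. Sequences on $\NN_0$ are extended to $\ZZ$ by zero. Positivity of sequences and matrices is meant entrywise. We write $\|C\|_s$ for the norm of a matrix $C$ on $\ell^s$, and $\langle a,c\rangle:=\sum_na_nc_n$. For finitely supported $u$ put
\[
(b\star u)_x:=\sum_kb_{x+k}u_k\qquad(x\in\ZZ).
\]
Then $H(b)u$ is the restriction of $b\star u$ to $\NN_0$. Translating $u$ translates $b\star u$.

\begin{definition}
For $t\in\NN_0$ let $I_t:=\{0,\dots,2^t-1\}$. The sets $j2^t+I_t$, $j\in\NN_0$, are the \emph{windows} of scale $t$. The \emph{blocks} of $b$ are the sequences $b^{(l)}:=b\one_{[2^l,2^{l+1})}$, $l\in\NN_0$. The \emph{lower triangle} $L(b)$ is the matrix with entries $b_{j+k}$ for $k\le j$ and $0$ for $k>j$.
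\end{definition}

\begin{remark}\label{rem-pos}
(a) The matrix $H(b)$ is symmetric. Hence $\|H(b)\|_p=\|H(b)\|_{p'}=\|H(b)\|_q$, and compactness on $\ell^p$ is equivalent to compactness on $\ell^q$.

(b) The norm of a positive matrix can be computed on positive vectors, and it increases with the entries.
\end{remark}

We record two facts about constant inputs. The second is the AM-space estimate of \cite{BJVW}, applied in $\ell^\infty$.

\begin{proposition}\label{constants}
Let $b\ge0$.
\begin{iiv}
\item $W_t(b)\le2^{-t}\|H(b)\one_{I_{t+1}}\|_q^q$ for all $t$.
\item If $b_0=0$ and $W_t(b)\le1$ for all $t$, then $\|L(b)\|_\infty\le2$.
\end{iiv}
\end{proposition}

\begin{proof}
(i) Let $j\ge1$. For each of the $2^t$ points $x\in(j-1)2^t+I_t$, the set $x+I_{t+1}$ contains the window $j2^t+I_t$. Hence $(H(b)\one_{I_{t+1}})_x$ is at least the sum of $b$ over this window. Take $q$-th powers and sum over $x$ and $j$.

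(ii) By positivity, $|L(b)u|\le\|u\|_\infty L(b)\one$. The entry $(L(b)\one)_j$ is the sum of $b$ over $[j,2j]$, and this interval meets the supports of at most two blocks. The sum of the block $b^{(l)}$ is at most $W_l(b)^{1/q}\le1$.
\end{proof}

\section{Majorisation by Averages of Translates}\label{sec-tool}

This section contains the estimate behind Theorem~\ref{criterion}. We assume here that $b\ge0$ is finitely supported and that $W_t(b)\le1$ for all $t$. Let $K_t$ be the cone of positive sequences supported in $I_t$.

\begin{lemma}\label{average}
For every $t$ there is a finitely supported probability vector $\pi$ on $\ZZ$ such that
\begin{equation}\label{eq-average}
v_k^{q-1}+\sum_{l\ge t}\sum_{x\in\ZZ}b^{(l)}_{x+k}\,(b^{(l)}\star v)_x^{q-1}\le4\Bigl(\sum_d\pi_dv_{k+d}\Bigr)^{q-1}
\end{equation}
for all $v\in K_t$ and $k\in I_t$.
\end{lemma}

\begin{proof}
Consider the pairs $(l,n)$ with $l\ge t$ and $b^{(l)}_n>0$, and put
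\[
c_{l,n}:=\sum_{|d|<2^t}b^{(l)}_{n+d},\qquad
\omega_{l,n}:=b^{(l)}_nc_{l,n}^{q-1},\qquad
\pi^{l,n}_d:=\frac{b^{(l)}_{n+d}}{c_{l,n}}\quad(|d|<2^t).
\]
Each $\pi^{l,n}$, extended by zero, is a probability vector. Since $k$ and the support of $v$ lie in $I_t$, we have $(b^{(l)}\star v)_{n-k}=\sum_{|d|<2^t}b^{(l)}_{n+d}v_{k+d}$. Substituting $n=x+k$, we see that the left hand side of \eqref{eq-average} equals
\begin{equation}\label{eq-mixture}
v_k^{q-1}+\sum_{l,n}\omega_{l,n}\Bigl(\sum_d\pi^{l,n}_dv_{k+d}\Bigr)^{q-1}.
\end{equation}

We estimate $\sigma:=\sum_{l,n}\omega_{l,n}$. For $j\ge1$ let $\beta_j$ be the sum of $b$ over $j2^t+I_t$, and put $\beta_0:=0$. The blocks with $l\ge t$ vanish on $I_t$, so $c_{l,n}\le\beta_{j-1}+\beta_j+\beta_{j+1}$ for $n\in j2^t+I_t$. Using $q-1\le1$ and then H\"older's inequality, we get
\[
\sigma\le\sum_{j\ge1}\beta_j\bigl(\beta_{j-1}^{q-1}+\beta_j^{q-1}+\beta_{j+1}^{q-1}\bigr)\le3W_t(b)\le3 .
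\]
Put $\pi:=(1+\sigma)^{-1}\bigl(\delta_0+\sum_{l,n}\omega_{l,n}\pi^{l,n}\bigr)$. The function $s\mapsto s^{q-1}$ is concave, and therefore \eqref{eq-mixture} is at most $(1+\sigma)(\sum_d\pi_dv_{k+d})^{q-1}$.
\end{proof}

The next result is an $\ell^q$-substitute for the Carleson embedding theorem. The variational problem in its proof is modelled on the Bellman function for that theorem; see Nazarov and Treil \cite{NT}.

\begin{theorem}\label{embedding}
For all $0\le u\in\ell^q$ one has
\[
\sum_{t\ge0}\bigl\|b^{(t)}\star(u\one_{I_t})\bigr\|_q^q\le4^{q'}\|u\|_q^q .
\]
\end{theorem}

\begin{proof}
For $v\in K_t$ define
\[
G_t(v):=q\langle u^{q-1},v\rangle-\|v\|_q^q-\sum_{l\ge t}\|b^{(l)}\star v\|_q^q .
\]
The cone $K_t$ is finite-dimensional, $G_t$ is continuous, and $G_t(v)\to-\infty$ as $\|v\|_q\to\infty$. Hence $G_t$ attains its maximum $\gamma_t$ at some $v^{(t)}\in K_t$. From $G_t(0)=0$ and Young's inequality we obtain $0\le\gamma_t\le(q-1)\|u\|_q^q\le\|u\|_q^q$. Since $K_t\subseteq K_{t+1}$,
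\[
\gamma_{t+1}\ge G_{t+1}(v^{(t)})=\gamma_t+\|b^{(t)}\star v^{(t)}\|_q^q .
\]
Summation gives
\begin{equation}\label{eq-telescope}
\sum_{t\ge0}\|b^{(t)}\star v^{(t)}\|_q^q\le\|u\|_q^q .
\end{equation}

Fix $t$ and $k\in I_t$. The function $s\mapsto G_t(v^{(t)}+s\delta_k)$ on $[0,\infty)$ is maximal at $0$, so its right derivative there is at most zero. This says that $u_k^{q-1}$ is at most the left hand side of \eqref{eq-average} for $v=v^{(t)}$. By Lemma~\ref{average},
\[
0\le u\one_{I_t}\le4^{1/(q-1)}\sum_d\pi_d\,v^{(t)}_{\,\cdot\,+d}\qquad\text{on }\ZZ .
\]
The map $w\mapsto b^{(t)}\star w$ is positive, and the norm $\|b^{(t)}\star w\|_q$ is unchanged when $w$ is translated. Therefore
\[
\|b^{(t)}\star(u\one_{I_t})\|_q\le4^{1/(q-1)}\|b^{(t)}\star v^{(t)}\|_q ,
\]
and \eqref{eq-telescope} completes the proof.
\end{proof}

\section{Boundedness and Extension of Hankel Matrices}\label{sec-main}

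We begin with the boundedness criterion, on which the counterexamples rely.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Remark~\ref{rem-pos}(a) shows that (i) implies (ii), and Proposition~\ref{constants}(i) shows that (ii) implies (iii). These arguments also give $W_t(b)\le2\|H(b)\|_p^q$, and clearly $b_0\le\|H(b)\|_p$.

Assume (iii). The number $b_0$ occurs in only one entry of $H(b)$. By homogeneity and monotone convergence, it therefore suffices to bound $\|H(b)\|_p$ by a constant depending only on $p$ when $b_0=0$, $b$ is finitely supported, and $W_t(b)\le1$ for all $t$.

Let $0\le u\in\ell^q$. If $k\le j$ and $j+k<2^{l+1}$, then $k\in I_l$. Moreover, each row of $L(b)$ involves at most two blocks. Hence $(L(b)u)_j$ is at most the sum of two of the numbers $\bigl(b^{(l)}\star(u\one_{I_l})\bigr)_j$, $l\in\NN_0$. Theorem~\ref{embedding} gives
\[
\|L(b)u\|_q^q\le2^{q-1}4^{q'}\|u\|_q^q .
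\]
By Proposition~\ref{constants}(ii) and the Riesz--Thorin theorem, there is a constant $C$, depending only on $q$, such that $\|L(b)\|_s\le C$ for all $s\in[q,\infty]$. Both $p$ and $p'$ lie in this range. From $0\le H(b)\le L(b)+L(b)^{\mathsf T}$ we conclude that
\[
\|H(b)\|_p\le\|L(b)\|_p+\|L(b)\|_{p'}\le2C .
\]

It remains to discuss compactness. Let $b':=b\one_{[2^\tau,\infty)}$. Then $W_t(b')\le W_\tau(b)$ for $t\le\tau$, and $W_t(b')=W_t(b)$ for $t\ge\tau$. If $W_t(b)\to0$, it follows that the finite rank matrices $H(b-b')$ converge to $H(b)$ in norm as $\tau\to\infty$. Conversely, the vectors $2^{-t/q}\one_{I_{t+1}}$ tend to zero weakly in $\ell^q$. If $H(b)$ is compact, then Remark~\ref{rem-pos}(a) and Proposition~\ref{constants}(i) give $W_t(b)\to0$.
\end{proof}

The obstruction to extensions is an inequality for $M_p$ that involves only non-negative indices. Put $\Delta_N(d):=\max\{1-|d|/N,0\}$.

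\begin{proposition}\label{test}
Let $p\ne2$. There is $\eps>0$, depending only on $p$, with the following property. For an even integer $B\ge2$ put
\[
a_0:=1,\qquad a_d:=\eps\,\Delta_B(d)\,\Delta_{B/2}(d-B/2)\quad(1\le d<B).
\]
Then, for all $S\in\NN$ and $m\in M_p$,
\begin{equation}\label{eq-test}
\Bigl|\sum_{d_0,\dots,d_{S-1}=0}^{B-1}a_{d_0}\cdots a_{d_{S-1}}\,m_{d_0+d_1B+\dots+d_{S-1}B^{S-1}}\Bigr|\le\|m\|_{M_p}.
\end{equation}
Moreover, $\sum_{d=1}^{B-1}a_d=\eps B/4$.
\end{proposition}

We shall test $m$ against correlations of $\ell^p$- and $\ell^{p'}$-vectors, as in the duality theory of Fig\`a-Talamanca \cite{FT}. Tensor powers were used to obtain lower bounds in Nehari's theorem on the polydisc by Ortega-Cerd\`a and Seip \cite{OS}.

The hypothesis $p\ne2$ enters only through the following lemma. It reflects the well-known fact that subtracting the mean is not a contraction on $\rL^p$ for $p\ne2$; see Franchetti \cite{Fr}.

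\begin{lemma}\label{range}
Let $p\ne2$, and let $\xi$ be a random variable taking the values $2$ and $-1$ with probabilities $1/3$ and $2/3$. For complex $z$ with $|z|<1$ put
\[
X_z:=\frac{\xi+z}{(\EE|\xi+z|^p)^{1/p}},\qquad Y_z:=|X_z|^{p-2}\,\overline{X_z}.
\]
Then $\EE|X_z|^p=\EE|Y_z|^{p'}=\EE(X_zY_z)=1$. There are $\eps>0$ and a continuous function $\zeta\mapsto z(\zeta)$ on the unit circle such that
\[
(\EE X_{z(\zeta)})(\EE Y_{z(\zeta)})=\eps\zeta\qquad(|\zeta|=1).
\]
\end{lemma}

\begin{proof}
The first assertion follows from the definitions. Since $\EE\xi=0$, we have $(\EE X_z)(\EE Y_z)=zh(z)$, where
\[
h(z):=\frac{\EE\bigl(|\xi+z|^{p-2}(\xi+\bar z)\bigr)}{\EE|\xi+z|^p},\qquad h(0)=\frac{2^{p-1}-2}{2^p+2}\ne0 .
\]
For $|z|<1$ the variable $\xi+z$ does not vanish, so $h$ is smooth in the real sense. The derivative of $z\mapsto zh(z)$ at $0$ is multiplication by $h(0)$. By the inverse function theorem, this map has a continuous right inverse on a disc around $0$.
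\end{proof}

\begin{proof}[Proof of Proposition~\ref{test}]
Let $\eps$ be as in Lemma~\ref{range}, and put $R:=B/2$. Let $\theta\in[0,2\pi)$ be a random angle whose density is the normalised Fej\'er kernel, so that $\EE\eul^{\ii d\theta}=\Delta_R(d)$ for $d\in\ZZ$. Conditionally on $\theta$, let $(X_k,Y_k)$, $0\le k<B$, be independent copies of the pair $(X_z,Y_z)$ with $z=z(\eul^{-\ii R\theta})$. Define random sequences supported in $[0,B)$ by
\[
\phi_k:=B^{-1/p}\eul^{-\ii k\theta}X_k,\qquad\psi_k:=B^{-1/p'}\eul^{\ii k\theta}Y_k .
\]
Then $\EE\|\phi\|_p^p=\EE\|\psi\|_{p'}^{p'}=1$, and
\[
(\psi\star\phi)_d=\frac1B\,\eul^{\ii d\theta}\sum_kY_{k+d}X_k ,
\]
where the sum extends over all $k$ with $k,k+d\in[0,B)$. The conditional expectation of this expression given $\theta$ is $1$ for $d=0$. For $d\ne0$ it is $\eps\Delta_B(d)\eul^{\ii(d-R)\theta}$. As $\Delta_R(d-R)$ vanishes unless $0<d<B$, we obtain
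\begin{equation}\label{eq-onesided}
\EE(\psi\star\phi)_d=a_d\quad(0\le d<B),\qquad\EE(\psi\star\phi)_d=0\quad\text{for all other }d\in\ZZ .
\end{equation}

Now let $(\phi^{(l)},\psi^{(l)})$, $0\le l<S$, be independent copies of $(\phi,\psi)$. For $n=\sum_{l<S}k_lB^l$ with digits $0\le k_l<B$ put
\[
\Phi_n:=\prod_{l<S}\phi^{(l)}_{k_l},\qquad\Psi_n:=\prod_{l<S}\psi^{(l)}_{k_l},
\]
and put $\Phi_n:=\Psi_n:=0$ for $n\notin[0,B^S)$. The expansion in base $B$ is unique, so $\EE\|\Phi\|_p^p=\EE\|\Psi\|_{p'}^{p'}=1$. Furthermore,
\[
\langle m*\Phi,\Psi\rangle=\sum_{d\in\ZZ^S}m_{\sum_ld_lB^l}\prod_{l<S}(\psi^{(l)}\star\phi^{(l)})_{d_l}.
\]
By independence and \eqref{eq-onesided}, the expectation of the right hand side is the sum in \eqref{eq-test}. By H\"older's inequality,
\[
|\EE\langle m*\Phi,\Psi\rangle|\le\|m\|_{M_p}\,\EE\bigl(\|\Phi\|_p\|\Psi\|_{p'}\bigr)\le\|m\|_{M_p}.
\]
This proves \eqref{eq-test}. Finally,
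\[
\sum_{d=1}^{B-1}a_d=\eps\sum_{|i|<R}\Bigl(\frac12-\frac iB\Bigr)\Delta_R(i)=\frac{\eps R}2=\frac{\eps B}4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nehari}]
(a) The points $2^l$ with $l\ge t$ lie in different windows of scale $t$. Hence $W_t(b)=\sum_{l\ge t}(l+1)^{-q}$. These numbers are finite and tend to zero, so $H(b)$ is compact by Theorem~\ref{criterion}. If $m\in M_p$ were an extension of $b$, then \eqref{eq-test} with $B=2$, where $a_1=\eps/2$, would give
\[
\frac\eps2\sum_{l<S}\frac1{l+1}\le\|m\|_{M_p}\qquad\text{for all }S,
\]
which is impossible.

(b) We start with the lower bound. Since $N_p(n)\ge1$, we may assume that $n$ is so large that
\[
S:=\Bigl\lfloor\frac{(q-1)\log n}{2\log\log n}\Bigr\rfloor\ge2 .
\]
Let $B$ be the least power of $2$ with $B\ge S^{1/(q-1)}$. Then $B\le S^{2/(q-1)}$ and $S\le\log n$, and hence $B^S\le n$. Let $b$ take the value $1/B$ at the points
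\[
dB^l\qquad(1\le d<B,\ 0\le l<S),
\]
and the value $0$ elsewhere. Thus $b$ is supported in $[0,n)$.

Given $t$, choose $k$ with $B^k\le2^t<B^{k+1}$. The points with $l<k$ lie in $I_t$ and do not contribute to $W_t(b)$. The points with $l=k$ carry total mass at most $1$ and lie in $[0,B^{k+1})$, which is a union of windows of scale $t$. The points with $l>k$ are distinct positive multiples of $B^{k+1}$, so each of them is alone in its window. Therefore
\[
W_t(b)\le1+SB\cdot B^{-q}\le2 .
\]
By Theorem~\ref{criterion}, $\|H(b)\|_p$ is bounded by a constant depending only on $p$.

On the other hand, let $m\in M_p$ be an extension of $b$. In \eqref{eq-test} only the terms with exactly one non-zero digit remain, and we obtain
\[
\|m\|_{M_p}\ge S\cdot\frac1B\sum_{d=1}^{B-1}a_d=\frac{\eps S}4 .
\]
This proves the lower bound.

The upper bound is a standard dyadic decomposition. Let $b$ be any sequence supported in $[0,n)$. For $N\in\NN$ let $w^N_i$ be $1/N$ times the number of pairs $(j,k)\in[0,N)^2$ with $j+k=i$. For finitely supported $\phi,\psi$ on $\ZZ$ we have
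\[
\langle(bw^N)*\phi,\psi\rangle=\frac1N\sum_{s\in\ZZ}\ \sum_{j,k=0}^{N-1}b_{j+k}\,\phi_{s-k}\,\psi_{s+j}.
\]
Estimating the inner sum with $\|H(b)\|_p$ and applying H\"older's inequality in $s$, we find that $\|bw^N\|_{M_p}\le\|H(b)\|_p$.

Let $T:=\lceil\log_2n\rceil$. From $w^N_i=\Delta_N(i+1-N)$ one computes that
\[
w^{2^T}_i+\frac12\sum_{l=0}^{T-1}w^{2^l}_i=1\qquad(0\le i<2^T).
\]
Hence the extension of $b$ by zero satisfies $\|b\|_{M_p}\le(1+T/2)\|H(b)\|_p$.
\end{proof}

\begin{remark}
(a) The space $M_p$ is translation invariant and contains all finitely supported sequences. So the convention $(b_{j+k+1})$ of \cite{BS} leads to the same problem, and in Theorem~\ref{nehari}(a) no $m\in M_p$ agrees with $b$ for all large $n$.

(b) By Hartman's theorem \cite{Har}, a compact Hankel matrix on $\ell^2$ has an extension in the closure of the finitely supported sequences in $M_2$. Theorem~\ref{nehari}(a) shows that this also fails for $p\ne2$.

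(c) We do not know whether the factor $\log\log n$ in Theorem~\ref{nehari}(b) is needed. Nor do we obtain a boundedness criterion for sequences $b$ that are not positive.
\end{remark}

\section{Examples}\label{sec-ex}

The first example applies Theorem~\ref{criterion} to control operators for the shift semigroup.

\begin{example}\label{shift}
Let $(T(t))_{t\ge0}$ be the left shift semigroup on $\rL^p(0,\infty)$, and let $\mu$ be a positive Radon measure on $(0,\infty)$. The input map of the scalar control $\mu$ is the Hankel operator
\[
(\Gamma_\mu u)(x):=\int_{[x,\infty)}u(y-x)\di\mu(y)\qquad(x>0).
\]
Its bilinear form $(u,g)\mapsto\int u*g\di\mu$ is symmetric. The control is \emph{admissible} in infinite time if $\Gamma_\mu$ is bounded on $\rL^p(0,\infty)$. The inputs $e_\la(t):=\eul^{-\la t}$ give the necessary condition
\begin{equation}\label{eq-weiss}
\sup_{\la>0}\la^{1/p}\|\Gamma_\mu e_\la\|_p<\infty .
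\end{equation}
By positivity, complex $\la$ add nothing here. The conjecture of Weiss \cite{Wei} is that this resolvent condition is also sufficient. For $p=2$ this is true, by the theorem of Jacob and Partington \cite{JP} on Hilbert space contraction semigroups. We show that, for positive $\mu$, it is true if $1<p\le2$ and false if $p>2$.

For $s>1$ put
\[
V_s(\mu):=\sup_{h>0}\sum_{j\ge1}\mu\bigl([jh,(j+1)h)\bigr)^s .
\]
The argument for Proposition~\ref{constants}(i) gives
\begin{equation}\label{eq-cont}
V_s(\mu)\le\sup_{h>0}h^{-1}\|\Gamma_\mu\one_{[0,2h)}\|_s^s .
\end{equation}

We claim first that $\Gamma_\mu$ is bounded on $\rL^p$ if and only if $V_q(\mu)<\infty$. Necessity follows from symmetry and \eqref{eq-cont}. For sufficiency we may assume, by monotone convergence, that $\mu$ has compact support in $(0,\infty)$, provided that our bound depends only on $p$ and $V_q(\mu)$. Then $\Gamma_\mu$ is bounded, and it suffices to estimate it on positive step functions $u$ of arbitrarily small mesh $h$.

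Let $\tilde u_k$ be the value of $u$ on $[kh,(k+1)h)$, and put $c_n:=\mu([nh,(n+1)h))$. Then $c_0=0$ for small $h$, and $W_t(c)\le V_q(\mu)$ for all $t$. For $x\in[jh,(j+1)h)$ we have
\[
(\Gamma_\mu u)(x)\le(H(c)\tilde u)_j+(H(c)\tilde u)_{j+1}.
\]
The claim now follows from Theorem~\ref{criterion}.

We claim next that \eqref{eq-weiss} holds if and only if $V_p(\mu)<\infty$. Necessity follows from \eqref{eq-cont}, because $\one_{[0,2h)}\le\eul^2e_{1/h}$. Conversely, let $V_p(\mu)\le1$. Every interval $[y,2y)$ then has measure at most $1$. The function $(\Gamma_\mu\one_{[0,h)})(x)=\mu([x,x+h))$ is therefore at most $2+\log_2(h/x)$ for $x<h$. On $[jh,(j+1)h)$, $j\ge1$, it is at most $\mu([jh,(j+2)h))$. Hence $\|\Gamma_\mu\one_{[0,h)}\|_p\le Ch^{1/p}$, with $C$ depending only on $p$. Now \eqref{eq-weiss} follows from
\[
0\le\Gamma_\mu e_{1/h}\le\sum_{i\ge0}\eul^{-i}\,T(ih)\,\Gamma_\mu\one_{[0,h)} .
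\]

If $p\le2$, then $q=p$, and the two claims show that \eqref{eq-weiss} implies admissibility. If $p>2$, take $\mu=\sum_{l\ge0}\beta_l\delta_{2^l}$ with $0\le\beta\in\ell^p\setminus\ell^{p'}$. Then $V_s(\mu)=\sum_l\beta_l^s$, so \eqref{eq-weiss} holds and $\mu$ is not admissible.
\end{example}

Nehari's theorem fails on the half-line as well.

\begin{example}
Let $p\ne2$, let $b$ be as in Theorem~\ref{nehari}(a), and put $\mu:=\sum_nb_n\delta_{n+1}$. An interval $[y,2y)$ contains at most two atoms of $\mu$. Hence $V_q(\mu)<\infty$, and $\Gamma_\mu$ is bounded on $\rL^p(0,\infty)$ by Example~\ref{shift}.

Suppose that a distribution $\nu$ on $\RR$ agrees with $\mu$ on $(0,\infty)$ and that convolution with $\nu$ is bounded on $\rL^p(\RR)$. Choose a real function $\chi\in\mathrm C_{\mathrm c}^\infty(0,1/2)$ with $\|\chi\|_2=1$, and put
\[
\eta(x):=\int\chi(x+y)\chi(y)\di y,\qquad m_n:=\langle\nu,\eta(\cdot-n-1)\rangle\quad(n\in\ZZ).
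\]
Since $\eta(0)=1$ and $\eta$ is supported in $(-1/2,1/2)$, the sequence $m$ is an extension of $b$. For finitely supported $\phi,\psi$ we have
\[
\langle m*\phi,\psi\rangle=\Bigl\langle\nu*\sum_k\phi_k\chi(\cdot-k),\ \sum_j\psi_j\chi(\cdot-j-1)\Bigr\rangle .
\]
The translates of $\chi$ have disjoint supports, so $m\in M_p$. This contradicts Theorem~\ref{nehari}(a).
\end{example}

For lacunary sequences, both boundedness and the existence of an extension can be decided completely.

\begin{example}
Let $b=\sum_{l\ge0}\beta_l\delta_{2^l}$ with $\beta\ge0$. Then $W_t(b)=\sum_{l\ge t}\beta_l^q$, so $H(b)$ is bounded on $\ell^p$ if and only if $\beta\in\ell^q$. For $p=2$, Theorem~\ref{classical} shows that $b$ has an extension in $M_2$ if and only if $\beta\in\ell^2$. For $p\ne2$, Proposition~\ref{test} with $B=2$ shows that an extension in $M_p$ exists only if $\beta\in\ell^1$, and in that case the extension by zero belongs to $M_p$. Thus the condition for boundedness depends continuously on $p$, while the condition for an extension jumps at $p=2$.
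\end{example}

\end{document}
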